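\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the 2-Log-concavity\\[4pt] of the Boros-Moll Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} Let $d_i(m)$ denote the coefficients of the Boros-Moll polynomial $P_m(a)$. Chen and Xia proved that $\{d_i(m)\}_{0\leq i\leq m}$ is strictly $2$-log-concave for $m\geq 2$. We give a short, self-contained proof of their theorem. The ratios $i\,d_i(m)/d_{i-1}(m)$ satisfy a first order recurrence, and the theorem follows from the signs of the terms in its first and second differences. The argument is the same for every $m$, and it needs neither real-rootedness nor machine computation. Moll's minimum conjecture is recovered as a consequence.

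\section{Introduction}

This paper gives an elementary proof that the Boros-Moll polynomials are $2$-log-concave. For a sequence $\{a_i\}_{0\leq i\leq n}$ of nonnegative numbers, put $a_{-1}=a_{n+1}=0$ and let $\mathcal{L}$ be the operator that sends it to
\[
\{a_i^2-a_{i-1}a_{i+1}\}_{0\leq i\leq n}.
\]
The sequence is log-concave if this image is nonnegative. It is $k$-log-concave if its images under $\mathcal{L},\ldots,\mathcal{L}^k$ are all nonnegative, and $\infty$-log-concave if this holds for every $k$. A polynomial is said to have one of these properties when its coefficient sequence does.

The Boros-Moll polynomials are
\begin{equation}\label{def}
P_m(a)=\sum_{k=0}^m 2^{k-2m}\binom{2m-2k}{m-k}\binom{m+k}{k}(a+1)^k
=\sum_{i=0}^m d_i(m)a^i .
\end{equation}
They owe their name to the evaluation, due to Boros and Moll \cite{BM2001,BM2004},
\[
\int_0^\infty\frac{dx}{(x^4+2ax^2+1)^{m+1}}
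=\frac{\pi P_m(a)}{2^{m+3/2}(a+1)^{m+1/2}},\qquad a>-1 .
\]
By \eqref{def}, we have $d_i(m)>0$ for $0\leq i\leq m$. Throughout the paper $m\geq 2$ is fixed, and we write
\[
d_i=d_i(m),\qquad b_i=d_i^{\,2}-d_{i-1}d_{i+1},
\]
where $d_i=0$ for $i<0$ and for $i>m$.

Boros and Moll \cite{BM2004} conjectured that $P_m(a)$ is $\infty$-log-concave. Its log-concavity was established by Kauers and Paule \cite{KP} with the aid of computer algebra. Chen and Xia \cite{CX} then obtained the following theorem.

\begin{thm}[Chen and Xia]\label{main}
The polynomial $P_m(a)$ is strictly $2$-log-concave. More precisely, $b_0,\ldots,b_m$ are positive, and for $1\leq i\leq m-1$,
\begin{equation}\label{main-ineq}
\frac{d_{i-1}^{\,2}-d_{i-2}d_i}{d_i^{\,2}-d_{i-1}d_{i+1}}
<\frac{d_i^{\,2}-d_{i-1}d_{i+1}}{d_{i+1}^{\,2}-d_id_{i+2}} .
\end{equation}
\end{thm}

Their proof places an explicit rational function of $m$ and $i$ between the two sides of \eqref{main-ineq}. It relies on sharp bounds for $d_i(m+1)/d_i(m)$, a division of the range of $i$ into five parts, and numerical checks for small $m$.

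The shortest earlier proof known to us goes through real-rootedness. Br\"and\'en \cite{Br} conjectured that $\sum_i d_ix^i/i!$ and $\sum_i d_ix^i/(i+2)!$ have only real zeros. He noted that, by theorems of Craven and Csordas \cite{CC} on iterated Tur\'an inequalities, these statements imply $2$-log-concavity and $3$-log-concavity, respectively. Chen, Dou and Yang \cite{CDY} proved both statements by combining two recurrences in $m$ from \cite{KP} with the interlacing criterion of Liu and Wang \cite{LW}. Recently, Xie and Zhang \cite{XZ} settled the conjecture of Boros and Moll by showing that $\sum_i b_ix^i$ has only real zeros, and Xie, Zhang and Zhang \cite{XZZ} gave a second proof based on complex analytic estimates. Both of these proofs include a finite verification by exact computation.

These later results go beyond $2$-log-concavity, and we do not recover them. Our purpose is to show that Theorem \ref{main} needs none of their tools: the proof below starts from \eqref{def} and quotes no other result. We keep the idea of Chen and Xia of separating the two sides of \eqref{main-ineq} by an intermediate function. In place of their rational function, however, we use the quotient $d_{i-1}/d_{i+1}$. Theorem \ref{main} thus splits into the positivity of the $b_i$, proved in Lemma \ref{positive}, and the following two inequalities.

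\begin{thm}\label{right}
If $1\leq i\leq m-1$, then
\[
\frac{d_{i-1}}{d_{i+1}}<\frac{b_i}{b_{i+1}} .
\]
\end{thm}

\begin{thm}\label{left}
If $1\leq i\leq m-1$, then
\[
\frac{b_{i-1}}{b_i}<\frac{d_{i-1}}{d_{i+1}} .
\]
\end{thm}

These theorems say that the sequences $\{d_i/d_{i-1}\}$ and $\{d_{i-1}/d_i\}$ are both strictly convex. The general fact that these two convexity properties make a positive log-concave sequence $2$-log-concave appears in the work of Guo \cite[Section 3]{Guo}. The contribution of this paper is a direct proof of both properties for the Boros-Moll sequences.

At the end of the paper we deduce two further results of Chen and Xia \cite{CX,CXmin}, the second of which was conjectured by Moll \cite{Moll}.

\begin{thm}[Chen and Xia]\label{minimum}
The sequence $\{i(i+1)b_i\}_{1\leq i\leq m}$ is log-concave, and its smallest term is the last one.
\end{thm}

\section{How to find the intermediate function}

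In this section we motivate the choice of $d_{i-1}/d_{i+1}$ and derive the recurrence on which both inequalities rest. There are two ways to turn $b_i$ into a difference of consecutive ratios:
\begin{equation}\label{two-ways}
\frac{b_i}{d_{i-1}d_i}=\frac{d_i}{d_{i-1}}-\frac{d_{i+1}}{d_i},
\qquad
\frac{b_i}{d_id_{i+1}}=\frac{d_i}{d_{i+1}}-\frac{d_{i-1}}{d_i}.
\end{equation}
For the binomial coefficients, the first expression decreases with $i$ and the second increases. If the same is true here, then comparing the first at $i$ and $i+1$ gives a lower bound for $b_i/b_{i+1}$, while comparing the second at $i-1$ and $i$ gives an upper bound for $b_{i-1}/b_i$. Both bounds are equal to $d_{i-1}/d_{i+1}$.

To establish these monotonicity properties, we study the normalized ratios
\[
r_i=\frac{i\,d_i}{d_{i-1}}>0\quad(1\leq i\leq m),\qquad r_{m+1}=r_{m+2}=0 .
\]
For $1\leq i\leq m+1$, let
\[
\delta_i=r_i-r_{i+1},\qquad s_i=2m+1-r_{i+1}.
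\]
Thus $\delta_{m+1}=0$, and $s_{i+1}=s_i+\delta_{i+1}$ for $1\leq i\leq m$.

The next lemma is the three-term recurrence in $i$ of Kauers and Paule \cite{KP} and Moll \cite{Moll}, written in terms of ratios. Aravinda \cite{Ar} used such a form as a backward recursion in an asymptotic study of $d_{i-1}d_{i+1}/d_i^{\,2}$. We include a proof for completeness.

\begin{lem}\label{recurrence}
For $1\leq i\leq m+1$,
\begin{equation}\label{R0}
r_is_i=m(m+1)-i(i-1).
\end{equation}
\end{lem}

\begin{proof}
Let $c_k$ be the coefficient of $(a+1)^k$ in \eqref{def}, with $c_{m+1}=0$. Taking the quotient of consecutive terms, we get
\begin{equation}\label{ck}
(k+1)(2m-1-2k)c_{k+1}=\bigl(m(m+1)-k(k+1)\bigr)c_k,\qquad 0\leq k\leq m.
\end{equation}
Multiply by $(a+1)^k$ and sum over $k$. With $P=P_m(a)$, the result is
\[
(2m-1)P'-2(a+1)P''=m(m+1)P-2(a+1)P'-(a+1)^2P'',
\]
or equivalently,
\[
(a^2-1)P''+(2a+2m+1)P'=m(m+1)P .
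\]
Extracting the coefficient of $a^{i-1}$ gives
\[
(2m+1)i\,d_i-i(i+1)d_{i+1}=\bigl(m(m+1)-i(i-1)\bigr)d_{i-1}.
\]
For $1\leq i\leq m$, division by $d_{i-1}$ yields \eqref{R0}. For $i=m+1$, both sides of \eqref{R0} vanish.
\end{proof}

Now subtract \eqref{R0} at $i+1$ from \eqref{R0} at $i$. Since
\[
r_is_i-r_{i+1}s_{i+1}=(r_{i+1}+\delta_i)s_i-r_{i+1}(s_i+\delta_{i+1})
=s_i\delta_i-r_{i+1}\delta_{i+1},
\]
we obtain
\begin{equation}\label{R1}
s_i\delta_i=r_{i+1}\delta_{i+1}+2i,\qquad 1\leq i\leq m .
\end{equation}

\begin{lem}\label{positive}
We have $s_i>0$ and $\delta_i>0$ for $1\leq i\leq m$. Consequently,
\begin{equation}\label{monotone}
r_1>r_2>\cdots>r_{m+1}=0,\qquad 0<s_1<s_2<\cdots<s_m .
\end{equation}
Moreover, $b_i>0$ for $0\leq i\leq m$.
\end{lem}

\begin{proof}
For $1\leq i\leq m$, both $r_i$ and the right side of \eqref{R0} are positive, so $s_i>0$. By \eqref{R1}, $\delta_{i+1}\geq 0$ implies $\delta_i>0$. Starting from $\delta_{m+1}=0$, we find that $\delta_m,\ldots,\delta_1$ are positive, and \eqref{monotone} follows. Finally, $b_0=d_0^{\,2}>0$, and the first identity in \eqref{two-ways} gives, for $1\leq i\leq m$,
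\begin{equation}\label{first}
\frac{b_i}{d_{i-1}d_i}=\frac{r_i}{i}-\frac{r_{i+1}}{i+1}
=\frac{\delta_i}{i}+\frac{r_{i+1}}{i(i+1)}>0 .
\end{equation}
This proves the lemma.
\end{proof}

The decrease of $r_i$ is the log-concavity of $\{i!\,d_i\}$, which was first proved by Chen and Gu \cite{CG}. Two more facts are needed: $\delta_i/i$ decreases, and $\delta_i$ increases. They are proved in Sections 3 and 4, respectively.

\section{Proof of Theorem \ref{right}}

We show that both summands on the right of \eqref{first} decrease. The first is handled by the following lemma.

\begin{lem}\label{decreasing}
Let $g_i=\delta_i/i$. Then $g_1>g_2>\cdots>g_m>g_{m+1}=0$.
\end{lem}

\begin{proof}
Dividing \eqref{R1} by $is_i$, we have
\begin{equation}\label{g}
g_i=\frac{2+(1+1/i)\,r_{i+1}\,g_{i+1}}{s_i},\qquad 1\leq i\leq m .
\end{equation}
We use downward induction, beginning with $g_m>0=g_{m+1}$. Let $1\leq i\leq m-1$ and assume that $g_{i+1}>g_{i+2}$. When $i$ is replaced by $i+1$ in \eqref{g}, each of the three nonnegative factors $1+1/i$, $r_{i+1}$ and $g_{i+1}$ becomes smaller, while the positive denominator becomes larger, by \eqref{monotone}. Hence $g_i>g_{i+1}$.
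\end{proof}

\begin{proof}[Proof of Theorem \ref{right}]
By Lemma \ref{decreasing} and \eqref{monotone}, the right side of \eqref{first} is strictly decreasing for $1\leq i\leq m$. Therefore, for $1\leq i\leq m-1$,
\[
\frac{b_i}{d_{i-1}d_i}>\frac{b_{i+1}}{d_id_{i+1}} .
\]
As $b_{i+1}>0$, this is the required inequality.
\end{proof}

\section{Proof of Theorem \ref{left}}

Here we need the concavity of $r_i$, which comes from taking one more difference of the recurrence.

\begin{lem}\label{increasing}
We have $\delta_1<\delta_2<\cdots<\delta_m<1$.
\end{lem}

\begin{proof}
Let $1\leq i\leq m-1$. Subtract \eqref{R1} at $i$ from \eqref{R1} at $i+1$, and substitute $s_{i+1}=s_i+\delta_{i+1}$ and $r_{i+1}=r_{i+2}+\delta_{i+1}$. This gives
\begin{equation}\label{R2}
s_i(\delta_{i+1}-\delta_i)=r_{i+2}(\delta_{i+2}-\delta_{i+1})+2\left(1-\delta_{i+1}^2\right).
\end{equation}
Again we use downward induction. Taking $i=m$ in \eqref{R1}, we get $\delta_m=2m/(2m+1)<1$. Assume that $\delta_{i+1}<\cdots<\delta_m<1$. The first term on the right of \eqref{R2} is zero if $i=m-1$, since $r_{m+1}=0$, and is positive otherwise. The second term is positive because $0<\delta_{i+1}<1$. Since $s_i>0$, we conclude that $\delta_i<\delta_{i+1}$.
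\end{proof}

\begin{proof}[Proof of Theorem \ref{left}]
By the second identity in \eqref{two-ways}, for $1\leq i\leq m-1$,
\[
\frac{b_i}{d_id_{i+1}}=\frac{i+1}{r_{i+1}}-\frac{i}{r_i}
=\frac{1}{r_{i+1}}+\frac{i\,\delta_i}{r_ir_{i+1}} .
\]
Both summands are positive, and they increase with $i$ by \eqref{monotone} and Lemma \ref{increasing}. At $i=0$ the left side equals $1/r_1$, which is less than $1/r_2$. Therefore, for $1\leq i\leq m-1$,
\[
\frac{b_{i-1}}{d_{i-1}d_i}<\frac{b_i}{d_id_{i+1}} .
\]
As $b_i>0$, this is the required inequality.
\end{proof}

Lemma \ref{positive}, together with Theorems \ref{right} and \ref{left}, shows that all the $b_i$ are positive and that
\[
\frac{b_{i-1}}{b_i}<\frac{d_{i-1}}{d_{i+1}}<\frac{b_i}{b_{i+1}},\qquad 1\leq i\leq m-1 .
\]
The proof of Theorem \ref{main} is now complete. We close with the application to Moll's minimum conjecture.

\begin{proof}[Proof of Theorem \ref{minimum}]
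As in \cite{CX}, the sequence is log-concave because it is the termwise product of the positive log-concave sequences $\{i(i+1)\}$ and $\{b_i\}$. Its minimum is therefore attained at $i=1$ or $i=m$. By \eqref{first},
\[
2b_1=d_0d_1(r_1+\delta_1)>d_0d_1r_1=d_1^{\,2}.
\]
We have $c_m=d_m$, and \eqref{ck} gives $c_{m-1}=c_m/2$. Since $m\geq 2$,
\[
d_1=\sum_{k=1}^m kc_k\geq\left(m+\frac{m-1}{2}\right)d_m\geq\left(m+\frac12\right)d_m .
\]
Hence $2b_1>m(m+1)d_m^{\,2}=m(m+1)b_m$, and the minimum is attained at $i=m$.
\end{proof}

\end{document}
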